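# Deciding MITL by Checking Guesses Late

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roohi and Viswanathan repaired the semantics of the release operator of Metric Interval Temporal Logic (MITL) over signals. They showed that satisfiability and model checking are EXPSPACE-complete under the repaired semantics, and PSPACE-complete for the fragment $\mathrm{MITL_{WI}}$ of formulas with wide intervals. We give a short, self-contained proof of the translation to timed automata behind both results, with the same size bounds. The automaton guesses the truth of $\lozenge_I\varphi$ and compares the guess with the definition exactly $\sup I$ time units later. All timing requirements reduce to this one invariant, which is the same for open, closed, one-sided and two-sided bounded intervals.

## 1 Introduction

Requirements on real-time systems usually bound the delay between events. For instance,
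$$\square\,(\mathtt{req}\rightarrow\lozenge_{(2,5]}\,\mathtt{ack})$$
asks for an acknowledgement more than 2 and at most 5 time units after each request. Metric Interval Temporal Logic (MITL) [3] allows any interval in such a formula except a singleton. One decides satisfiability and model checking for MITL by translating formulas to timed automata [2].

Two things make the translation difficult. Unboundedly many requests can be pending, while an automaton has finitely many clocks. In addition, each endpoint, in the formula and in the signal, may be open or closed. Roohi and Viswanathan [11] traced an error in the classical procedure to the second difficulty: its release operator is not dual to until. They corrected the semantics, recovered the EXPSPACE bound, and obtained a PSPACE bound for formulas with wide intervals. Their proof rewrites the new semantics into the old one and uses the normal form and the automata of [3]. For wide intervals it then analyzes three kinds of witnesses for until and four for release.

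We prove the same theorem directly. Two short lemmas reduce every temporal operator to untimed until and $\lozenge_I$ with $I$ bounded (Section 3). Untimed until is treated as in LTL. For $\lozenge_I\varphi$, let $a<b$ be the endpoints of $I$. The automaton guesses the truth value at each time $t$ and checks it at time $t+b$. It can do so for two reasons.

1. It still remembers the guess, because a correct guess changes only $O(b/(b-a))$ times in $[t,t+b]$.
2. It knows the right answer, because the window $t+I$ now ends at the present, so only the latest changes of $\varphi$ matter.

The automaton therefore only has to record the last few changes of two signals. It never selects, merges or discharges a witness. Section 4 gives the construction, and the bounds for wide intervals follow by substitution (Section 5). The only results we import are the region construction and the lower bounds of [3]. We do not revisit the separate result of [11] on how many variables are needed to define release, since the decision procedures do not use it.

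**Related Work.** The closest work is by Maler, Ničković and Pnueli [8] and by Ferrère, Maler, Ničković and Pnueli [6]. From them we take the plan of building one small automaton per operator. The observation that $\lozenge_I\varphi$ stays true for at least $b-a$ time units, so that a queue of clocks can hold its changes, is in [8]. That paper assumes closed intervals and right-continuous signals, which excludes the cases at issue in [11].

The construction of [6] removes these assumptions, and it is the simplest earlier proof we know at this generality. It rewrites closed endpoints away, expands a two-sided $\lozenge_I$ into a nested chain of one-sided operators, and then designs and verifies a tester for $\lozenge_{(0,c)}$. Our invariant replaces these three steps. We keep the elimination of timed until: Lemma 5 is a variant of the rules in [3,6]. Another translation over signals appears in [5]. The recent constructions of [1,4] concern the pointwise semantics, in which formulas are evaluated only at events.

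Evaluating a future formula after a delay, and recording recent changes of a signal in clocks, are ideas from [9,10]. There the input is assumed to have bounded variability, and the two observations above make that assumption unnecessary here. The second is related to the fact that past operators can be monitored deterministically [7]. Lemma 4 condenses the infimum argument of [11], and Lemma 9 adapts the usual LTL construction [12]. Our contribution is the simpler proof, and we claim no new bounds.

## 2 Preliminaries

*Sets and Intervals.* Time is $\mathbb T=[0,\infty)$, and $\neg S$ denotes $\mathbb T\setminus S$. Sums and differences of sets are taken elementwise. Two sets *meet* if they have a common point.

A set $S\subseteq\mathbb T$ is *finitely variable* if its intersection with every bounded interval is a finite union of intervals. Such sets are closed under Boolean operations. The *pieces* of $S$ are the maximal intervals contained in $S$ (*positive* pieces) or in $\neg S$ (*negative* pieces). If $S$ is finitely variable, its pieces form a finite or infinite sequence $P_0<P_1<\cdots$ of alternating sign.

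*Signals.* A *signal* is a function $f:\mathbb T\to2^{\mathrm{AP}}$, where $\mathrm{AP}$ is the set of atomic propositions. It is *finitely variable* if $\{t\mid p\in f(t)\}$ is finitely variable for each $p\in\mathrm{AP}$. No uniform bound on the rate of change is assumed.

### 2.1 Metric Interval Temporal Logic

**Definition 1 (Syntax).** Formulas of MTL are given by
$$\varphi::=\top\mid\bot\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathcal U_I\,\varphi\mid\varphi\,\mathcal R_I\,\varphi,$$
where $I\subseteq\mathbb T$ is an interval with endpoints $a\le b$ in $\mathbb Q\cup\{\infty\}$. The *size* $n$ of a formula counts numerators and denominators in binary. In MITL no interval is a singleton. An MITL formula is in $\mathrm{MITL}_{0,\infty}$ if each of its intervals has $a=0$ or $b=\infty$. It is in $\mathrm{MITL_{WI}}$ if each of its intervals has $a=0$, or $b=\infty$, or $b/(b-a)\le n$.

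We assume that intervals are non-empty, since an until over $\emptyset$ is $\bot$ and a release over $\emptyset$ is $\top$. The next definition is the corrected semantics of [11], written for sets of times.

**Definition 2 (Semantics).** Let $X,Z\subseteq\mathbb T$ and $t\in\mathbb T$. We put $t\in X\,\mathcal U_I\,Z$ if there is a *witness* $w\in Z\cap(t+I)$ with $(t,w)\subseteq X$. We put $t\in X\,\mathcal R_I\,Z$ if one of the following holds for $W=t+I$.

- (R1) $W\subseteq Z$.
- (R2) Some $u>t$ satisfies $u\in X$ and $W\cap[t,u]\subseteq Z$.
- (R3) Some $u\in W\cup\{\inf W\}$ and $v\in W$ satisfy $u<v$, $(u,v]\subseteq X$ and $W\cap[t,u]\subseteq Z$.

Given a signal $f$, the *truth set* $[\![\varphi]\!]$ is obtained from the sets $[\![p]\!]=\{t\mid p\in f(t)\}$ by these two operations and the Boolean ones. We write $f\models\varphi$ if $0\in[\![\varphi]\!]$.

We write $\mathcal U$ for $\mathcal U_{(0,\infty)}$, and we set
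$$\lozenge_IZ=\mathbb T\,\mathcal U_I\,Z=(Z-I)\cap\mathbb T,\qquad\square_IZ=\neg\lozenge_I\neg Z.$$

### 2.2 Timed Automata

We use timed automata over signals, in the style of [3]. An automaton has finitely many clocks and locations, a set of initial locations, and a family of accepting sets of locations. Each edge resets a set of clocks. Each location is *labeled* with a Boolean formula over propositions and with a *clock constraint*, that is, a Boolean combination of comparisons $x<c$ and $x\le c$ with $c$ rational.

A *run* on $f$ is a path $\ell_0\ell_1\cdots$ from an initial location, together with a partition of $\mathbb T$ into non-empty intervals $C_0<C_1<\cdots$, such that the label of $\ell_j$ holds at every $s\in C_j$. At such an $s$, a clock has value $s-\inf C_i$, where $i\le j$ is the last index whose incoming edge resets it ($i=0$ if there is none). The run is *accepting* if it visits every accepting set infinitely often.

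We need the region construction in its usual on-the-fly form, which searches the region graph of a product one vertex at a time.

**Proposition 3 (Regions [2,3]).** *Suppose two timed automata have at most $m$ clocks and accepting sets, locations coded by at most $m$ bits, and integer constants at most $2^m$. Suppose their locations, initial locations, edges and accepting sets can be recognized, and their labels computed, in time polynomial in $m$. Then one can decide in space polynomial in $m$ whether they accept a common finitely variable signal.*

## 3 Eliminating Release and Timed Until

We first show that release is the dual of until. Call $X$ *finitely variable from the right* if, whenever $X$ meets $(r,r+\epsilon)$ for every $\epsilon>0$, it contains $(r,r+\epsilon)$ for some $\epsilon>0$. Every finitely variable set has this property.

**Lemma 4 (Duality).** *If $X$ is finitely variable from the right, then $X\,\mathcal R_I\,Z=\neg(\neg X\;\mathcal U_I\,\neg Z)$.*

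*Proof.* Fix $t$ and let $N=(t+I)\setminus Z$. The right-hand side contains $t$ iff
$$X\text{ meets }(t,w)\text{ for every }w\in N.\tag{D}$$

Suppose $t\in X\,\mathcal R_I\,Z$ and $w\in N$. Then (R1) fails, so (R2) or (R3) holds, and in both cases $u<w$. Under (R2), $X\cap(t,w)$ contains $u$. Under (R3), it contains the points just to the right of $u$. This proves (D).

Now suppose (D). If $N=\emptyset$, then (R1) holds. If some $u\in X$ with $u>t$ is smaller than every point of $N$, then (R2) holds. Otherwise, let $m=\inf N$. We have $m\notin N$, since (D) with $w=m$ would supply such a $u$. Hence $X$ misses $(t,m]$. The set $N$ has points arbitrarily close to $m$ on its right, and by (D) so does $X$. Thus $(m,v]\subseteq X$ for some $v\in N$, and (R3) holds with $u=m$. ∎

Applied to $X,Z$ and to their complements, Lemma 4 justifies pushing negations through both temporal operators. This gives the duality theorem of [11]: an MTL formula agrees with its negation normal form on every signal whose truth sets are finitely variable from the right. We will use the lemma only to remove $\mathcal R$.

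Next we move all timing constraints from $\mathcal U$ to $\lozenge$.

**Lemma 5 (Timed Until).** *Let $a=\inf I$ and $I'=I+\mathbb T$. Let $Z_0=Z$ if $a\in I$, and $Z_0=\emptyset$ otherwise. Let $V=Z_0\cup(X\cap(X\,\mathcal U\,Z))$. Then*
$$X\,\mathcal U_I\,Z=\lozenge_IZ\cap(X\,\mathcal U_{I'}Z),\tag{1}$$
$$X\,\mathcal U_{I'}Z=\begin{cases}Z_0\cup(X\,\mathcal U\,Z)&\text{if }a=0,\\ \square_{(0,a)}X\cap\square_{(0,a]}V&\text{if }a>0.\end{cases}\tag{2}$$

*Proof.* In (1), the inclusion $\subseteq$ is clear. Conversely, given witnesses for the two sets on the right, the smaller one is a witness for the left.

For $a=0$, (2) separates the witness $w=t$ from the witnesses $w>t$. For $a>0$, separating $w=t+a$ from $w>t+a$ shows that $t\in X\,\mathcal U_{I'}Z$ iff $(t,t+a)\subseteq X$ and $t+a\in V$. In that case also $(t,t+a)\subseteq V$, since a witness for $t$ puts every point of $(t,t+a)$ in $X\,\mathcal U\,Z$. ∎

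If $I$ is unbounded, then $I=I'$ and we use (2) alone. So we are left with Boolean operations, $\mathcal U$, and $\lozenge_I$ for bounded $I$.

## 4 Satisfiability and Model Checking of MITL

Give a subformula weight $b/(b-a)$ if its outermost operator carries a bounded interval with endpoints $a<b$, and weight 1 otherwise. The *weight* of a formula is the sum of the weights of its distinct subformulas.

**Theorem 6 (Translation).** *For every MITL formula $\varphi$ of size $n$ and weight $K$, there is a timed automaton $\mathcal A_\varphi$ such that:*

1. *$\mathcal A_\varphi$ accepts a finitely variable signal $f$ iff $f\models\varphi$.*
2. *Its locations are strings of $O(K)$ bits, and it has $2^{O(K)}$ edges.*
3. *It has $O(K)$ clocks and $O(n)$ accepting sets.*
4. *Each of its constants is $0$, or an endpoint or the length of an interval of $\varphi$.*

*Its locations, initial locations, edges and accepting sets can be recognized, and its labels computed, in time polynomial in $n+K$.*

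Before proving the theorem, we derive the complexity bounds from it.

**Corollary 7.** *Satisfiability and model checking over finitely variable signals are decidable in space polynomial in $K$ and the input size. They are EXPSPACE-complete for MITL and PSPACE-complete for $\mathrm{MITL}_{0,\infty}$.*

*Proof.* A timed automaton $\mathcal T$ satisfies $\varphi$ iff $\mathcal T$ and $\mathcal A_{\neg\varphi}$ accept no common finitely variable signal. Multiply all constants by the product of the denominators in the input, and apply Proposition 3. Next, $\varphi$ is unsatisfiable iff the one-location automaton that accepts every signal satisfies $\neg\varphi$. So the upper bound passes to satisfiability, and lower bounds for satisfiability pass to model checking.

We have $K\le2^{O(n)}$ for MITL and $K\le n$ for $\mathrm{MITL}_{0,\infty}$. Satisfiability is EXPSPACE-hard for the former and PSPACE-hard for the latter, already for formulas without $\mathcal R$ [3]. The change of semantics does not affect those formulas. ∎

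To prove Theorem 6, we build automata that check the equations $Y=X\,\mathcal U\,Z$ and $Y=\lozenge_IZ$, and then take a product.

A *grid* is an unbounded sequence $0=t_0<t_1<\cdots$. Its *cells* are $C_{2i}=\{t_i\}$ and $C_{2i+1}=(t_i,t_{i+1})$. A grid *fits* $S$ if $S$ is a union of cells, in which case $S$ is finitely variable. Conversely, any finite family of finitely variable sets is fitted by one grid: take the endpoints of their pieces and the natural numbers.

**Definition 8 (Checker).** A *checker* for an equation between sets is a timed automaton with one proposition for each set. Each location stores a parity, which is initially even and flips on every edge. It also stores one membership bit per set, and its label asserts these bits. We require that, for any sets and any grid that fits them, the automaton has an accepting run along the cells iff the equation holds.

### 4.1 Checking Untimed Until

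**Lemma 9.** *If $X$ and $Z$ are finitely variable, so is $X\,\mathcal U\,Z$. The equation $Y=X\,\mathcal U\,Z$ has a checker with $O(1)$ locations, no clocks, and one accepting set.*

*Proof.* Take a grid that fits $X$ and $Z$. Let $h_i$ say that $(t_i,t_{i+1}]\subseteq X$. Let $g_i$ say that $(t_i,t_{i+1})\subseteq X$ and $Z$ meets $(t_i,t_{i+1}]$. A time $t\in[t_i,t_{i+1})$ lies in $X\,\mathcal U\,Z$ iff
$$u_i:\qquad h_i\wedge\dots\wedge h_{m-1}\wedge g_m\quad\text{for some }m\ge i.$$
Indeed, if $w\in(t_m,t_{m+1}]$ is a witness, then $(t,w)$ meets every cell in $(t_i,t_{m+1})$, so these cells lie in $X$. Conversely, given such an $m$, the set $Z\cap(t_m,t_{m+1}]$ contains a cell, hence a point after $t$, and that point is a witness. In particular, the grid fits $X\,\mathcal U\,Z$.

A Boolean sequence $(y_i)$ equals $(u_i)$ iff

- (i) $y_i\Leftrightarrow g_i\vee(h_i\wedge y_{i+1})$ for all $i$, and
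- (ii) $g_i\vee\neg y_i$ for infinitely many $i$.

The sequence $(u_i)$ clearly satisfies both. Conversely, (i) gives $u_i\Rightarrow y_i$ by downward induction from $m$. It also shows that $y_i\wedge\neg u_i$ implies $\neg g_i\wedge y_{i+1}\wedge\neg u_{i+1}$, and repeating this forever contradicts (ii).

The checker remembers the bits of the last three cells. It requires $Y$ to have the same bit $y_i$ on $C_{2i}$ and $C_{2i+1}$. It tests (i) on entering $C_{2i+2}$, and its accepting locations are those entered at this step with $g_i\vee\neg y_i$ true. ∎

### 4.2 Checking Bounded Eventually

Fix a bounded interval $I$ with endpoints $a<b$, and let
$$k=2\left\lfloor\frac b{b-a}\right\rfloor+3.$$

**Lemma 10 (Few Pieces).** *For every $Z\subseteq\mathbb T$, the set $\lozenge_IZ$ is finitely variable, and at most $k$ of its pieces meet any interval $[t,t+b]$.*

*Proof.* The set $Z-I$ is a union of intervals of length $b-a$. So every positive piece of $\lozenge_IZ$ that does not contain $0$ has length at least $b-a$. This gives finite variability. If $k+1$ consecutive pieces met $[t,t+b]$, the $k-1$ inner ones would lie inside it and avoid $0$. Half of them are positive, and their total length is at least $\frac{k-1}2(b-a)>b$, a contradiction. ∎

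**Recording a Set.** Let $S$ be finitely variable. Its *recorded pieces* at time $s$ are the last $k$ pieces that meet $[0,s]$, or all of them if there are fewer, each intersected with $[0,s]$.

The *recorder* of $S$ is a deterministic automaton that reads $S$ cell by cell along any fitting grid. It has $k$ slots, each with a clock and two bits, and a pointer that cycles through them. A new piece begins at $C_0$ and whenever the membership bit changes. At that step the recorder overwrites the next slot. It resets the slot's clock and stores the sign of the piece. It also stores whether the piece contains its left endpoint, which is so iff the current cell is even. Slots not yet used are marked blank. Thus the slots in use correspond to the recorded pieces, and a location takes $O(k)$ bits.

**Lemma 11 (Queries).** *Let $J\subseteq\mathbb T$ be a non-empty bounded interval with rational endpoints, possibly a singleton. For each location of the recorder and each slot in use, the statement "the recorded piece $P$ in this slot meets $s-J$", where $s$ is the current time, is a clock constraint. Its constants are endpoints of $J$.*

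*Proof.* The statement says that the intervals $s-P$ and $J$ meet. The upper endpoint of $s-P$ is the value of the clock of $P$. The lower endpoint is the value of the clock of the next piece, or $0$ if $P$ is the current piece. The location tells which endpoints are included, because the current piece contains $s$, and any other piece contains its right endpoint iff the next piece does not.

Two non-empty intervals meet iff the lower endpoint of each is at most the upper endpoint of the other, where each comparison is strict unless both endpoints compared are included. Each of these two comparisons is between an endpoint of $J$ and either a clock or $0$. ∎

**The Invariant.** The checker for $Y=\lozenge_IZ$ consists of a recorder for $Y$, a recorder for $Z$, and a clock that is never reset and so shows the current time $s$. It has no accepting sets. Every location carries the following constraint.

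> $(*)$ If $s\ge b$, then $s-b$ lies in a recorded piece of $Y$, and this piece is positive iff some positive recorded piece of $Z$ meets $s-b+I$.

By Lemma 11 with $J=\{b\}$ and $J=b-I$, this is a clock constraint with constants $0$, $b-a$ and $b$.

**Lemma 12.** *This automaton is a checker for $Y=\lozenge_IZ$. It has $2k+1$ clocks, and its locations take $O(k)$ bits.*

*Proof.* The recorders are deterministic, so we must show that $Y=\lozenge_IZ$ iff $(*)$ holds at all times. Let $t\in\mathbb T$ and $s=t+b$.

We claim that if $Z$ meets $t+I$, then so does a positive recorded piece of $Z$. Suppose $w\in Z\cap(t+I)$ is in no recorded piece. Then $k\ge3$ pieces are recorded, and all come after $w$. One of the two oldest is positive. It is not the current piece, so it lies in $(w,s)$. Finally, $(w,s)\subseteq t+I$, because $s=\sup(t+I)$. This proves the claim.

Hence $(*)$ at time $t+b$ says exactly two things: the piece of $Y$ containing $t$ is still recorded, and $t\in Y\Leftrightarrow t\in\lozenge_IZ$. The second holds for all $t$ iff $Y=\lozenge_IZ$. When it does, the first holds too, by Lemma 10. ∎

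**Example 13.** Let $Z=\{3,4\}$ and $t=2$. For $I=(1,2)$ we have $\lozenge_IZ=(1,2)\cup(2,3)$, which omits $t$. For $I=(1,2]$ we have $\lozenge_IZ=[1,3)$, which contains $t$. In both cases the guess for $t$ is checked at $s=4$, when the two points of $Z$ have ages $1$ and $0$. The interval $b-I$ is $(0,1)$ in the first case and $[0,1)$ in the second. The two checkers have the same locations and edges, and differ only in the strictness of comparisons in $(*)$.

### 4.3 Constructing the Timed Automaton

*Proof of Theorem 6.* Work upwards through the subformulas of $\varphi$, removing $\mathcal R_I$ by Lemma 4 and $\mathcal U_I$ by Lemma 5. This gives a list of equations that depends only on $\varphi$. The $i$-th equation defines a set $Y_i$ from propositions and earlier sets, using a Boolean operation, $\mathcal U$, or $\lozenge_J$ with $J$ bounded and not a singleton.

On a finitely variable signal, Lemmas 9 and 10 show inductively that all these sets are finitely variable. So each use of Lemma 4 is valid, and the last set is $[\![\varphi]\!]$. Each subformula contributes $O(1)$ equations. Their intervals $J$ are the subformula's own interval or have left endpoint $0$, and in the latter case $k=5$. Hence the number of equations and the sum of the numbers $k$ are both $O(K)$.

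Every equation has a checker, by Lemma 9, by Lemma 12, or, for a Boolean equation, by comparing the stored bits. Let $\mathcal A_\varphi$ be their synchronous product, defined as follows.

- A location is a tuple of locations that agree on the parity and on shared membership bits. All components take an edge together, and each keeps its accepting sets.
- A location is initial if all its components are initial and the bit of the last set is 1.
- A label asserts the clock constraints of the components and the bits of the atomic propositions. The bits of the $Y_i$ are not tied to the input, so the automaton guesses them.
- One more clock is reset on every edge and must be $0$ in even locations. Even intervals of a run are then singletons, so every run follows the cells of a grid.

An accepting run on $f$ defines sets $Y_i$ that its grid fits. They satisfy all the equations, so the last of them is $[\![\varphi]\!]$. It contains $0$, and therefore $f\models\varphi$. Conversely, let $f$ be finitely variable with $f\models\varphi$. Take the sets $Y_i$ defined by the equations, and a grid that fits them and the propositions of $\varphi$. Every checker accepts along this grid, and so does $\mathcal A_\varphi$.

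There are $O(K)$ clocks, $O(K)$ bits per location, and $O(n)$ accepting sets. An edge consists of two locations and a set of clocks, so there are $2^{O(K)}$ edges. The constants are $0$ and those of $(*)$. Finally, each edge test compares or copies stored bits and advances pointers, and each instance of $(*)$ has $O(k^2)$ comparisons. This gives the polynomial time bound. ∎

*Remark.* In [11], a signal is called finitely variable if the truth sets of all MTL formulas are finitely variable. This agrees with our definition. The induction above also covers singleton intervals, since Lemmas 4 and 5 allow them and $\lozenge_{\{a\}}Z=(Z-a)\cap\mathbb T$.

## 5 MITL with Wide Intervals

The theorem of [11] on wide intervals is now a special case of Theorem 6.

**Theorem 14.** *Let $\varphi$ be an $\mathrm{MITL_{WI}}$ formula of size $n$. In polynomial space one can construct a timed automaton that accepts exactly the finitely variable signals satisfying $\varphi$. It has $2^{O(n^2)}$ locations and edges, $O(n^2)$ clocks, and $O(n)$ distinct constants. Once time is rescaled to clear the denominators in $\varphi$, the constants are integers bounded by $2^{O(n)}$.*

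*Proof.* There are at most $n$ subformulas, each of weight at most $n$. So Theorem 6 applies with $K\le n^2$. The product of the denominators in $\varphi$ is at most $2^n$, and so is every finite endpoint. To write out the automaton, enumerate the $O(n^2)$-bit strings and print those that code locations or edges, with their labels and their initial and accepting status. ∎

**Corollary 15.** *Satisfiability and model checking for $\mathrm{MITL_{WI}}$ are PSPACE-complete.*

*Proof.* Apply Corollary 7. The upper bound follows from $K\le n^2$, and the lower bound from $\mathrm{MITL}_{0,\infty}\subseteq\mathrm{MITL_{WI}}$. ∎

## 6 Conclusion

We derived the EXPSPACE bound for MITL and the PSPACE bound for $\mathrm{MITL_{WI}}$, under the corrected semantics of release, from one translation. Its timed part records the last few pieces of a signal and tests the definition of $\lozenge_I$ after a fixed delay. Open and closed endpoints affect only the strictness of the comparisons in that test. The absence of singleton intervals is used once, in the counting argument of Lemma 10, and the same count explains why wide intervals are cheaper.
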